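\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Superprocesses with competition and multiple offspring:\\ a sharp criterion for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study trait-structured superprocesses with a general branching mechanism $\psi$, in which the growth rate of a trait depends on the whole population. When $\psi$ has no Gaussian part, Dawson's Girsanov theorem is false on path space. We determine when its two main consequences survive. If $\int^\infty z^2\psi(z)^{-2}dz<\infty$, then for every Feller mutation process and every bounded measurable growth rate the martingale problem is well posed, and the law at each fixed time is equivalent to that of the superprocess without interaction. If the integral diverges, both statements fail for a suitable mutation process.

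For $\alpha$-stable branching the critical index is therefore $3/2$, and we show that this is also the critical index for super-Brownian motion in every dimension. Below it, uniqueness is governed by how well the growth rate can be estimated from a Poisson sample of the population, with critical exponent $3-2\alpha$. As an application, the competition model of Berzunza, Sturm and Winter is well posed under Grey's condition, and in particular for all stable indices.
\end{abstract}

\noindent{\sc Key words and phrases}: interacting superprocess; competition; stable branching; martingale problem; Girsanov theorem; Poisson sampling.

\noindent{\sc Subject Classes}: 60J68; 60J80; 60G30.

\section{Introduction}

Populations whose members carry a heritable trait and compete for resources are often modelled by branching particle systems with state-dependent rates. Such models go back to Bolker and Pacala \cite{BP}, and were developed rigorously by Fournier and M\'el\'eard \cite{FM} and by Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}. When the population is large and its turnover is fast, one expects a superprocess whose growth rate depends on its current state; see also Etheridge \cite{Eth}. The limit points are described by a martingale problem, and convergence follows once this problem is known to have only one solution.

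For binary reproduction the question is settled by Dawson's Girsanov theorem \cite{Daw,EP}. It has two main consequences. Firstly, the martingale problem is well posed for every bounded measurable growth rate. Secondly, the interacting process inherits the almost sure properties of the process without interaction, which we call the free process.

Organisms that occasionally leave very many offspring lead instead to superprocesses with jumps. Without traits these are the logistic branching processes of Lambert \cite{Lam} and their generalizations \cite{BFF}, for which one-dimensional methods are available. Berzunza, Sturm and Winter \cite{BSW} derived the trait-structured model with competition. They proved uniqueness when the Gaussian coefficient of the branching mechanism is bounded away from zero, and left open both uniqueness and a Girsanov type theorem without this assumption \cite[Remark 8(d)]{BSW}. The open case includes stable branching. There is a real obstruction here: when there is no continuous martingale part, an absolutely continuous change of law that preserves the compensator of the jumps also preserves the drift \cite[Theorem III.3.24]{JS}.

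Our main goal is to decide for which branching mechanisms $\psi$ the two consequences of Dawson's theorem still hold, the second being understood at fixed times. We prove that they hold for all mutation processes if and only if
\[
\int^\infty \frac{z^2}{\psi(z)^2}\,dz<\infty .
\]
For $\psi(z)=z^\alpha$ this means $\alpha>3/2$. By comparison, for a finite-dimensional equation driven by stable noise the critical index is $1$, and below it the critical H\"older exponent of the drift is $1-\alpha$; see Tanaka, Tsuchiya and Watanabe \cite{TTW}. We also find the counterpart of that exponent, which is $3-2\alpha$. The corresponding uniqueness theorem covers the model of \cite{BSW} whenever Grey's condition holds uniformly in the trait.

The idea is to observe the population through a Poisson sample whose intensity increases as a fixed terminal time approaches. For the free process the samples have the one-dimensional laws of a branching particle system. If the intensity increases slowly enough, the particles die at a high rate. The interaction then appears as a bounded change in this death rate, and to such a change Girsanov's theorem does apply.

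Several ingredients come from earlier work. The link between free superprocesses and particle systems through Poisson sampling underlies the skeleton decompositions of \cite{EO,EW,FS}; see \cite{FH} for skeletons with deaths and \cite{DLG} for reduced trees. Replacing a random coefficient by a conditional expectation is the device of Gy\"ongy \cite{Gy} and Kurtz \cite{Ku}. Our contraction argument is in the spirit of Lacker's treatment of McKean--Vlasov equations with measurable drift \cite{La}. For equations with additive Gaussian noise, equivalence at fixed times beyond the range of the usual Girsanov theorem was obtained in \cite{MS,MRS}, and singularity in \cite{HKN}. Our counterexamples pass information from small scales to large ones, as in Tsirelson's example \cite{Ts}.

The paper is organized as follows. Section \ref{s:model} introduces the model and its martingale properties. The results are stated in Section \ref{s:results} and proved in Sections \ref{s:one} to \ref{s:four}.

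\section{The measure-valued model}\label{s:model}

The trait space $E$ is a compact metric space; a locally compact one is replaced by its one-point compactification. Let $\M$ be the space of finite measures on $E$ with the weak topology. We write $\mu(f)=\int f\,d\mu$ and $|\mu|=\mu(1)$. The following assumption is in force throughout.

\begin{assumption}
\begin{itemize}
\item[(i)] {\bf Mutation.} $A$ generates a conservative Feller semigroup $(P_t)$ on $C(E)$ and has domain $D(A)$.
\item[(ii)] {\bf Branching.} For $x\in E$ and $z\ge0$,
\[
\psi(x,z)=\sigma(x)z^2+\int_0^\infty(e^{-zr}-1+zr)\,\Pi(x,dr).
\]
Here $\sigma\ge0$ is Borel, $\Pi$ is a kernel, $\sigma(x)+\int(r\wedge r^2)\Pi(x,dr)$ is bounded, and $\psi(\cdot,z)$ is continuous for every $z$.
\end{itemize}
\end{assumption}

We write $\psi(f)$ for $x\mapsto\psi(x,f(x))$ and set
\[
\phi(z)=\inf_{x\in E}\psi(x,z)/z .
\]
The function $z\mapsto\psi(x,z)/z$ is nondecreasing and concave and vanishes at $0$. Hence the same is true of $\phi$, and we have $\psi(x,2z)\le4\psi(x,z)$ and $\partial_z\psi(x,z)\le2\psi(x,z)/z$.

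An \emph{interaction} is a Borel function $g:E\times\M\to\R$ which is bounded above, and bounded on $E\times\{|\mu|\le R\}$ for each $R$. Any linear term of the branching mechanism is included in $g$.

\begin{definition}
Let $X$ be an adapted c\`adl\`ag $\M$-valued process, on a filtered space satisfying the usual conditions, and let $\gamma_s(x)$ be a progressively measurable random field. We say that $X$ has growth rate $\gamma$ if, for every strictly positive $f\in D(A)$,
\begin{equation}\label{MP}
e^{-X_t(f)}-\int_0^tX_s\big(\psi(f)-Af-\gamma_sf\big)e^{-X_s(f)}\,ds \tag{$\mathbf M$}
\end{equation}
is a local martingale. If $\gamma_s=g(\cdot,X_s)$, we say that $X$ solves \eqref{MP} for $g$. The problem is well posed if for every initial law there is a solution, unique in law.
\end{definition}

This is equivalent to prescribing the drift, the continuous bracket and the jump compensator; see \cite[Corollary 1]{BSW} and \cite[Chapter 7]{Li}. For $g=0$ the solution is the free process $X^0$. Its transition function is given by $\E_\mu e^{-X^0_t(f)}=e^{-\mu(V_tf)}$, where for $f\in C(E)_+$ the function $V_tf\in C(E)_+$ is the unique bounded nonnegative solution of
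\begin{equation}\label{cumulant}
V_tf=P_tf-\int_0^tP_{t-s}\psi(V_sf)\,ds .
\end{equation}

\subsection{Martingale properties}

\begin{lemma}\label{l:mart}
Let $X$ have a bounded growth rate $\gamma\le K$, where $K\ge0$, and let $\E|X_0|<\infty$.
\begin{itemize}
\item[(a)] The process $e^{-Kt}|X_t|$ is a supermartingale.
\item[(b)] Let $0\le u_s\in D(A)$ be such that $u_s$, $\partial_su_s$ and $Au_s$ are continuous in $s$ with values in $C(E)$. Then
\[
M^u_t=e^{-X_t(u_t)}-\int_0^tX_s\big(\psi(u_s)-Au_s-\partial_su_s-\gamma_su_s\big)e^{-X_s(u_s)}ds
\]
is a martingale, and $d\langle M^u\rangle_s\le2X_s(\psi(u_s))e^{-2X_s(u_s)}ds$. Test functions with disjoint supports give orthogonal martingales.
\item[(c)] For $f\in C(E)_+$ we have $\E X_t(f)\le e^{Kt}\E X_0(P_tf)$ and
\begin{equation}\label{duhamel}
\E e^{-X_t(f)}=\E e^{-X_0(V_tf)}-\int_0^t\E\big[X_s(\gamma_sV_{t-s}f)e^{-X_s(V_{t-s}f)}\big]ds .
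\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{MP}, the drift of $(1-e^{-\varepsilon|X_t|})/\varepsilon$ is at most $K$ times the process itself. Letting $\varepsilon\downarrow0$ gives (a). Dominated convergence now extends \eqref{MP} to all $0\le f\in D(A)$, and telescoping over partitions of time gives the martingale property in (b). Applying it to $u+u'$ yields
\[
d\langle M^u,M^{u'}\rangle_s=X_s\big(\psi(u_s+u'_s)-\psi(u_s)-\psi(u'_s)\big)e^{-X_s(u_s+u'_s)}ds,
\]
which proves the rest of (b).

For (c), let $J_n=n(n-A)^{-1}$ and $u_s=J_nV_{t-s}f$. By \eqref{cumulant}, $\partial_su_s+Au_s=J_n\psi(V_{t-s}f)$. Since $J_n$ tends to the identity uniformly on compact subsets of $C(E)$, (b) gives \eqref{duhamel} as $n\to\infty$. Replacing $f$ by $\varepsilon f$ and differentiating at $\varepsilon=0$, we get $\E X_t(f)=\E X_0(P_tf)+\int_0^t\E X_s(\gamma_sP_{t-s}f)ds$. Gronwall's lemma for $s\mapsto\E X_s(P_{t-s}f)$ completes the proof.
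\end{proof}

\begin{lemma}\label{l:exist}
Fix an initial law with $\E|X_0|<\infty$. The laws of the processes with $|\gamma|\le K$ form a tight family. If $g$ is bounded and continuous, then \eqref{MP} has a solution for $g$. If moreover $g_n\to g$ uniformly, every limit point of solutions for $g_n$ is a solution for $g$.
\end{lemma}

\begin{proof}
Lemma \ref{l:mart}(a) gives compact containment. The functions $e^{-\mu(f)}$ in \eqref{MP} span, with the constants, an algebra that separates points, and their drifts are uniformly bounded. Tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}.

For existence, let $X^n$ evolve on $[k/n,(k+1)/n]$ as the superprocess with mechanism $\psi(x,z)-g(x,X^n_{k/n})z$. For this sequence, and for solutions for $g_n$, the integrands in \eqref{MP} converge boundedly at the continuity times of the limit in a Skorokhod representation. So the martingale property passes to the limit.
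\end{proof}

\section{The uniqueness criterion}\label{s:results}

Our main condition is
\begin{equation}\label{C}
\int^\infty\frac{dz}{\phi(z)^2}<\infty. \tag{$\mathbf C$}
\end{equation}

\begin{theorem}\label{t:one}
Suppose that \eqref{C} holds, and let $g$ be any interaction. Then \eqref{MP} is well posed. If the solution $X$ and the free process $X^0$ have the same initial law, then for every $t\geq0$ the law of $X_t$ is absolutely continuous with respect to that of $X^0_t$. If $g$ is bounded, the two laws are equivalent.
\end{theorem}

The condition cannot be weakened.

\begin{theorem}\label{t:two}
Let $\psi$ be a branching mechanism which does not depend on the trait and for which \eqref{C} fails. Then there are a trait space $E$, a mutation generator $A$ and an initial state $\delta_{x_0}$ with the following properties.
\begin{itemize}
\item[(a)] For some bounded interaction $g$, \eqref{MP} has two solutions with different laws. If $\liminf_{z\to\infty}\psi(z)/z^{3/2}=0$, then $g$ can be chosen continuous.
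\item[(b)] For some $h\in C(E)$ and $t>0$, the law at time $t$ of the superprocess with growth rate $h$ is not absolutely continuous with respect to that of $X^0_t$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Condition \eqref{C} holds if $\inf\sigma>0$, which is the case treated in \cite{BSW}. It also holds if $\psi(x,z)=z^{\alpha(x)}$ with $\min\alpha>3/2$. If $\psi(z)\asymp z^{3/2}(\log z)^p$ at infinity, it holds exactly when $p>1/2$.
\item[(b)] Theorem \ref{t:one} requires no continuity or monotonicity of $g$. It covers threshold competition, and selection by rank such as $g(x,\mu)=F(\mu((x,\infty)))$ with $F$ bounded and Borel. It also transfers all almost sure fixed-time properties of $X^0$ to $X$, for instance those of \cite{MP}.
\end{itemize}
\end{remark}

When \eqref{C} fails, the interaction must have some regularity. Let $\N$ be the space of finite counting measures on $E$, and let $\Lambda_w(\mu,\cdot)$ be the law of a Poisson random measure with intensity $w\mu$.

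\begin{definition}
Let $e:[1,\infty)\to[0,\infty)$ be Borel. An interaction $g$ is estimable with error $e$ if for each $R$ there are a constant $C_R$ and a Borel function $\tilde g$ such that
\[
\int_E\mu(dx)\int_\N\Lambda_w(\mu,dZ)\,\big(g(x,\mu)-\tilde g(w,x,Z)\big)^2\le C_R\,e(w),\qquad w\ge1,\ |\mu|\le R .
\]
\end{definition}

For example, let
\begin{equation}\label{example}
g(x,\mu)=F\big(x,\mu(c_1(x,\cdot)),\dots,\mu(c_m(x,\cdot))\big),
\end{equation}
where the kernels $c_i$ are continuous. Suppose that $F$ is continuous, and locally $\theta$-H\"older in its last $m$ variables uniformly in $x$, with $0<\theta\le1$. Replacing $\mu(c_i(x,\cdot))$ by $Z(c_i(x,\cdot))/w$, truncated at $\pm R\|c_i\|_\infty$, shows that $g$ is estimable with error $w^{-\theta}$.

\begin{theorem}\label{t:three}
Let $g$ be a continuous interaction which is estimable with error $e$, and suppose that
\[
\int^\infty\frac{\sqrt{1+ze(z)}}{z\,\phi(z)}\,dz<\infty .
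\]
Then \eqref{MP} is well posed.
\end{theorem}

Taking $\theta=1$ in \eqref{example} gives the following answer to the question of \cite{BSW}. Here $A$ plays the role of their mutation operator $pA$.

\begin{corollary}\label{c:bsw}
Let $g(x,\mu)=b(x)-\int c(x,y)\mu(dy)$, with $b$ and $c\ge0$ continuous. If Grey's condition $\int^\infty dz/\inf_x\psi(x,z)<\infty$ holds, then \eqref{MP} is well posed. Consequently, under this condition the tight sequence of particle systems in \cite[Theorem 3]{BSW} converges.
\end{corollary}

Finally, both thresholds are already attained by Brownian mutation.

\begin{theorem}\label{t:four}
Let $d\ge1$, $E=\R^d\cup\{\infty\}$, $A=\frac12\Delta$ and $\psi(z)=z^\alpha$ with $1<\alpha\le2$.
\begin{itemize}
\item[(a)] If $\alpha>3/2$, then \eqref{MP} is well posed for every interaction.
\item[(b)] If $\alpha\le3/2$ and $\theta>3-2\alpha$, it is well posed for every continuous interaction which is estimable with error $w^{-\theta}$.
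\item[(c)] If $0<\theta<3-2\alpha$, there is a bounded continuous interaction, estimable with error $w^{-\theta}$, for which uniqueness fails from some finite measure on $\R^d$. This interaction is also $\theta$-H\"older in $\mu$ for the total variation norm.
\end{itemize}
\end{theorem}

\begin{remark}
For Brownian mutation we do not decide the endpoints, namely measurable interactions at $\alpha=3/2$ and the case $\theta=3-2\alpha$. The initial measure in (c) has unbounded support, and the interaction there is not of the special form \eqref{example}. We do not claim that Grey's condition is necessary in Corollary \ref{c:bsw}.
\end{remark}

\section{Proof of Theorem \ref{t:one}}\label{s:one}

For $F:\N\to\R$ put $D_xF(Z)=F(Z)-F(Z-\delta_x)$ and $D_x^+F(Z)=F(Z+\delta_x)-F(Z)$. Sums over $x\in Z$ are taken with multiplicity. We will often use Mecke's formula
\begin{equation}\label{mecke}
\int\Lambda_w(\mu,dZ)\sum_{x\in Z}H(x,Z)=w\int\mu(dx)\int\Lambda_w(\mu,dZ)H(x,Z+\delta_x).
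\end{equation}
For $f\in C(E)$ with $0\le f\le1$ let $F_f(Z)=\prod_{x\in Z}f(x)$. The linear span $\mathcal A$ of these functions is an algebra which contains the constants and generates the Borel sets of $\N$. It is therefore dense in $L^2$ of every finite measure.

\subsection{The sampled particle system}\label{ss:particles}

In Sections \ref{ss:particles} and \ref{ss:girsanov} we only assume that $\phi$ is unbounded. Fix $t>0$ and $K>0$, a number $w_*\ge2$ with $\phi(w_*)\ge4K$, and $\lambda>w_*$. Let $W$ solve $W'=-\frac12W\phi(W)$, $W(0)=\lambda$, and set
\[
w_s=\max\{w_*,W(t-s)\},\qquad 0\le s\le t .
\]
Then $w_t=\lambda$. For every Borel $k\ge0$, a change of variables gives a bound which does not depend on $\lambda$:
\begin{equation}\label{change}
\int_0^tk(w_s)\,ds\le t\,k(w_*)+2\int_{w_*}^\infty\frac{k(z)}{z\phi(z)}\,dz .
\end{equation}

Consider a particle system $(Y_s)_{s\le t}$ with values in $\N$. The particles move independently with generator $A$. At time $s$, a particle at $x$ is replaced by $k\ge2$ particles at $x$ at rate $q_k(x,w_s)$, and it dies at rate $d_s(x)$, where
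\[
q_k(x,w)=\sigma(x)w\mathbf 1_{\{k=2\}}+\frac1w\int_0^\infty e^{-wr}\frac{(wr)^k}{k!}\Pi(x,dr),\qquad
d_s(x)=\frac{\psi(x,w_s)-\dot w_s}{w_s}.
\]
The intensity $w_s$ was chosen so that
\begin{equation}\label{slack}
d_s(x)\ge\tfrac12\phi(w_s)\ge2K .
\end{equation}
Summing the series gives
\begin{equation}\label{gen}
\sum_{k\ge2}q_k(x,w)(a^k-a)=\frac{\psi(x,w(1-a))-(1-a)\psi(x,w)}{w},\qquad 0\le a\le1 .
\end{equation}
In particular $\sum_k(k-1)q_k(x,w)=\psi(x,w)/w$, so the system does not explode and $|Y_s|$ has bounded mean if $|Y_0|$ is integrable. Let $Q_{s,r}$ be its transition operators.

By the branching property, $Q_{s,r}F_f=F_{f_s}$. By \eqref{gen} and decomposition at the first event, $f_s$ is a mild solution of
\[
\partial_sf_s+Af_s+\frac{\psi(w_s(1-f_s))-\dot w_s(1-f_s)}{w_s}=0,\qquad f_r=f .
\]
Thus $u_s=w_s(1-f_s)$ is a mild solution of $\partial_su+Au=\psi(u)$. Uniqueness in \eqref{cumulant} gives
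\begin{equation}\label{intertwine}
w_s(1-f_s)=V_{r-s}\big(w_r(1-f)\big).
\end{equation}

Next let $\kappa_s(x,Z)$ be a Borel function with $|\kappa|\le K$, and replace the death rate by $d_s(x)-\kappa_s(x,Y_{s-})$. The new system does not explode, since it is dominated by the system without deaths. Denote its transition operators by $Q^\kappa_{s,r}$. For a common initial law, let $\mathbf P^\kappa$ and $\mathbf P$ be the path laws of the new and the old system. By \eqref{slack} and Girsanov's theorem for point processes \cite[Chapter III]{JS}, they are equivalent and
\begin{equation}\label{density}
\frac{d\mathbf P^\kappa}{d\mathbf P}=\prod_{\text{deaths }(s,x)}\Big(1-\frac{\kappa_s(x,Y_{s-})}{d_s(x)}\Big)\exp\Big(\int_0^t\sum_{x\in Y_s}\kappa_s(x,Y_s)\,ds\Big).
\end{equation}

\subsection{A Girsanov type theorem}\label{ss:girsanov}

Let $X$ have growth rate $\gamma$, with $|\gamma|\le K$ and $\E|X_0|<\infty$. For each $s\le t$ let $Z_s$ have conditional law $\Lambda_{w_s}(X_s,\cdot)$ given $(X,\gamma)$. Write $\rho_s$ for the law of $Z_s$, $\nu_s$ for that of $X_s$, and $\nu_s^0$ for that of the free process started from $\nu_0$. The particle systems are started from $\rho_0$.

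Let $\bar\gamma_s(x,Z)$ be the Radon--Nikodym derivative determined by
\begin{equation}\label{project}
\int_0^t\E\sum_{x\in Z_s}\gamma_s(x)H(s,x,Z_s)\,ds=\int_0^t\E\sum_{x\in Z_s}\bar\gamma_s(x,Z_s)H(s,x,Z_s)\,ds
\end{equation}
for bounded Borel $H$. We choose a Borel version with $|\bar\gamma|\le K$.

\begin{proposition}\label{p:girsanov}
\begin{itemize}
\item[(a)] For $\kappa$ as above, $r\le t$ and bounded Borel $F$,
\begin{equation}\label{transfer}
\rho_r(F)=\rho_0(Q^\kappa_{0,r}F)+\int_0^r\E\sum_{x\in Z_s}\big(\gamma_s(x)-\kappa_s(x,Z_s)\big)D_xQ^\kappa_{s,r}F(Z_s)\,ds .
\end{equation}
\item[(b)] Under $\mathbf P^{\bar\gamma}$, the law of $Y_r$ is $\rho_r$ for every $r\le t$.
\item[(c)] The relative entropies satisfy
\[
\operatorname{Ent}(\nu_t|\nu_t^0)+\operatorname{Ent}(\nu^0_t|\nu_t)\le6K^2e^{Kt}\,\E|X_0|\,\Big(\frac{t\,w_*}{\phi(w_*)}+2\int_{w_*}^\infty\frac{dz}{\phi(z)^2}\Big).
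\]
\end{itemize}
\end{proposition}

\begin{proof}
Define finite signed measures by $m_s(F)=\E\sum_{x\in Z_s}\gamma_s(x)D_xF(Z_s)$. Their total variation is bounded in $s\le t$. If $u=w_s(1-f)$, then $\rho_s(F_f)=\E e^{-X_s(u)}$, and \eqref{mecke} gives $m_s(F_f)=-\E[X_s(\gamma_su)e^{-X_s(u)}]$. So \eqref{duhamel} and \eqref{intertwine} show that
\begin{equation}\label{transfer0}
\rho_r=\rho_0Q_{0,r}+\int_0^rm_sQ_{s,r}\,ds
\end{equation}
on $\mathcal A$, and hence as measures. This is (a) for $\kappa=0$.

Suppose next that $\kappa$ vanishes for $|Z|>n$. Then $B_sF=\sum_{x\in Z}\kappa_sD_xF$ is a bounded operator, and $U_s=Q^\kappa_{s,r}F$ satisfies the usual formula for a bounded change of jump rates,
\[
U_s=Q_{s,r}F+\int_s^rQ_{s,v}B_vU_v\,dv .
\]
Using this formula at $s=0$, then \eqref{transfer0} at times $r$ and $v$, and then Fubini's theorem, we obtain
\[
\rho_r(F)-\rho_0(U_0)=\int_0^rm_s\Big(Q_{s,r}F+\int_s^rQ_{s,v}B_vU_v\,dv\Big)ds-\int_0^r\rho_v(B_vU_v)\,dv .
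\]
The argument of $m_s$ equals $U_s$, which proves \eqref{transfer}. For general $\kappa$, apply this to $\kappa\mathbf 1_{\{|Z|\le n\}}$. The two systems agree until there are more than $n$ particles, so the transition operators converge pointwise. Dominated convergence gives (a). Taking $\kappa=\bar\gamma$ gives (b).

By \eqref{density} and $\log y\le y-1$, with $\kappa=\bar\gamma$,
\[
\operatorname{Ent}(\mathbf P^\kappa|\mathbf P)\le\mathbf E^\kappa\int_0^t\sum_{x\in Y_s}\frac{\kappa_s^2}{d_s}\,ds,\qquad
\operatorname{Ent}(\mathbf P|\mathbf P^\kappa)\le\mathbf E\int_0^t\sum_{x\in Y_s}\frac{\kappa_s^2}{d_s-\kappa_s}\,ds .
\]
By (b), applied to $X$ and to $X^0$, the mean of $|Y_s|$ is at most $w_se^{Kt}\E|X_0|$ under both laws. By \eqref{slack} and \eqref{change}, the sum of the two entropies is at most the bound in (c). Relative entropy does not increase under the map $Y\mapsto Y_t/\lambda$. As $\lambda\to\infty$ the two image laws converge weakly to $\nu_t$ and $\nu_t^0$, so (c) follows by lower semicontinuity.
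\end{proof}

\subsection{Uniqueness}\label{ss:unique}

\begin{proposition}\label{p:unique}
Assume \eqref{C}. Let $|g|\le K$ and $g(\cdot,\mu)=0$ for $|\mu|>R$. Then two solutions of \eqref{MP} with the same initial law have the same law.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}, it suffices to compare one-dimensional distributions. By conditioning on the initial mass we may assume $\E|X_0|<\infty$. By \eqref{C} and \eqref{change} we can choose $w_*$, and then $T>0$, depending only on $K,R,\phi$, so that
\begin{equation}\label{small}
K^2R\int_0^t\frac{w_s}{\phi(w_s)}\,ds\le\frac1{32}\qquad\text{for all }t\le T,\ \lambda>w_* .
\end{equation}
It is enough to treat $t\le T$, since the argument can then be restarted at time $T$.

\emph{An energy estimate.} Let $X$ be a solution, $F\in\mathcal A$ and $U_s=Q_{s,t}F$. Set
\[
y(s)=\rho_s(U_s^2),\qquad \mathcal E(s)=\E\sum_{x\in Z_s}(D_xU_s(Z_s))^2=w_s\,\E\int X_s(dx)(D_x^+U_s(Z_s))^2 .
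\]
We claim that
\begin{equation}\label{energy}
\int_0^t\phi(w_s)\,\mathcal E(s)\,ds\le16\,\rho_t(F^2).
\end{equation}
By \eqref{intertwine}, $U$ is bounded and jointly continuous. So $U_s(Y_s)$ is a c\`adl\`ag $\mathbf P$-martingale, and it jumps by $-D_xU_s(Y_{s-})$ when a particle at $x$ dies. By \eqref{density}, under $\mathbf P^{\bar\gamma}$ it has drift $\sum_x\bar\gamma_sD_xU_s$. Its quadratic variation is at least the sum of its squared jumps at deaths, whose compensator has density $\sum_x(d_s-\bar\gamma_s)(D_xU_s)^2$. Both densities are bounded by a constant times $|Y_s|$, which is integrable.

Apply It\^o's formula to $U_s(Y_s)^2$ and take expectations after localizing. Proposition \ref{p:girsanov}(b) and \eqref{project} give
\[
y(t)-y(r)\ge\int_r^t\E\sum_{x\in Z_s}\Big[(d_s-g)(D_xU_s)^2+2g\,U_s(Z_s)D_xU_s\Big]ds,
\]
where $g=g(x,X_s)$. Write $U_s(Z_s)=U_s(Z_s-\delta_x)+D_xU_s$ and use \eqref{mecke}. The integrand becomes
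\[
\E\sum_{x\in Z_s}(d_s+g)(D_xU_s)^2+2w_s\,\E\Big[U_s(Z_s)\int X_s(dx)\,g\,D_x^+U_s(Z_s)\Big].
\]
We have $d_s+g\ge\phi(w_s)/4$ and $X_s(g^2)\le K^2R$. By the Cauchy--Schwarz inequality, the integrand is at least
\[
\frac{\phi(w_s)}4\mathcal E(s)-2\sqrt{K^2Rw_s\,y(s)\mathcal E(s)}\ \ge\ \frac{\phi(w_s)}8\mathcal E(s)-\frac{8K^2Rw_s}{\phi(w_s)}y(s).
\]
Hence, by \eqref{small},
\[
y(r)+\frac18\int_r^t\phi(w_s)\mathcal E(s)\,ds\le y(t)+\frac14\sup_{s\le t}y(s),\qquad r\le t .
\]
This gives first $\sup y\le2y(t)$ and then \eqref{energy}.

\emph{Contraction.} Let $X^1,X^2$ be two solutions with the same initial law, and mark the associated quantities by superscripts. Put $\bar\nu_s=\nu_s^1+\nu^2_s$ and
\[
\delta=\sup_{s\le T}\int\Big(\frac{d(\nu^1_s-\nu_s^2)}{d\bar\nu_s}\Big)^2d\bar\nu_s\le2 .
\]
By \eqref{transfer} with $\kappa=0$ and \eqref{mecke}, we have $(\rho^1_t-\rho^2_t)(F)=\int_0^t(\nu_s^1-\nu_s^2)(\Gamma_s)ds$, where
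\[
\Gamma_s(\mu)=w_s\int\mu(dx)\,g(x,\mu)\int\Lambda_{w_s}(\mu,dZ)D_x^+U_s(Z).
\]
Moreover $\bar\nu_s(\Gamma_s^2)\le K^2Rw_s(\mathcal E^1(s)+\mathcal E^2(s))$. Two more applications of the Cauchy--Schwarz inequality, with \eqref{small} and \eqref{energy}, give
\[
\big|(\rho^1_t-\rho^2_t)(F)\big|^2\le\delta\Big(\int_0^t\bar\nu_s(\Gamma_s^2)^{1/2}ds\Big)^2\le\frac\delta2\,(\rho^1_t+\rho^2_t)(F^2).
\]
By density, the inequality between the outer terms holds for all bounded Borel $F$. Take $F(Z)=f(Z/\lambda)$ with $f\in C_b(\M)$ and let $\lambda\to\infty$. We obtain $|(\nu_t^1-\nu_t^2)(f)|^2\le\frac\delta2\bar\nu_t(f^2)$ for all such $f$ and all $t\le T$. Therefore $\delta\le\delta/2$, so $\delta=0$.
\end{proof}

\subsection{Existence and localization}\label{ss:local}

Let $|g|\le K$ and, without loss of generality, $\E|X_0|<\infty$. Choose continuous $g_l$ with $|g_l|\le K$ such that
\[
\varepsilon_l(\mu)=\frac{\mu(|g-g_l|(\cdot,\mu))}{1+|\mu|}\qquad\text{satisfies}\qquad\int_0^\infty e^{-s}\nu_s^0(\varepsilon_l)\,ds\to0 .
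\]
By Lemma \ref{l:exist} there are solutions $X^n$ for $g_n$ which converge, along a subsequence, to some $X^\infty$. The entropy bound of Proposition \ref{p:girsanov}(c) holds for all $X^n$. By lower semicontinuity it also holds for $X^\infty$ at almost every time. The densities with respect to $ds\,\nu^0_s(d\mu)$ are thus uniformly integrable on bounded time intervals, and
\[
\lim_{l\to\infty}\ \sup_{n\le\infty}\int_0^t\E\,\varepsilon_l(X^n_s)\,ds=0 .
\]
Changing $g$ to $g_l$ changes the integrand in \eqref{MP} by at most a constant times $\varepsilon_l$. We may therefore replace $g_n$ by $g_l$ in the martingale identity for $X^n$, let $n\to\infty$, and then let $l\to\infty$. This shows that $X^\infty$ solves \eqref{MP} for $g$.

Now let $g$ be any interaction. Set
\begin{equation}\label{cutoff}
g_R(x,\mu)=g(x,\mu)\,\ell_R(|\mu|),\qquad \ell_R(m)=\min\{1,(R+1-m)^+\}.
\end{equation}
The problem for $g_R$ is well posed, by the above and Proposition \ref{p:unique}. By \cite[Theorem 4.6.1]{EK}, the problem for $g$ stopped at the exit time $\tau_R$ from $\{|\mu|<R\}$ has a unique solution. Since the $g_R$ are bounded above uniformly in $R$, Lemma \ref{l:mart}(a) gives $\PP(\tau_R\le t)\to0$. The stopped laws are consistent, so they determine a unique solution for $g$, as in \cite[Theorem 4.6.3]{EK}.

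For bounded $g$, equivalence of the laws at time $t$ follows from Proposition \ref{p:girsanov}(c), after conditioning on the initial mass. In general, if $\nu^0_t(B)=0$, then the result for $g_R$ gives $\PP(X_t\in B)\le\PP(\tau_R\le t)\to0$. This proves Theorem \ref{t:one}. \qed

\section{Proof of Theorem \ref{t:two}}\label{s:two}

In this section $\phi(z)=\psi(z)/z$. Section \ref{ss:cascade} describes a construction that is used again in Section \ref{s:four}. We then treat separately the cases where $\liminf\phi(z)/\sqrt z$ is zero and where it is positive.

\subsection{A cascade of switches}\label{ss:cascade}

Let $E_1,E_2,\dots$ be disjoint index sets, where $E_k$ has $2n_k$ elements. Give each index $y$ a sign $\varsigma_y=\pm1$, with $n_k$ positive signs in $E_k$. Let $\chi_y\in D(A)$ take values in $[0,1]$ and have pairwise disjoint supports. Given $w_k,b_k>0$ and $a_k\in(0,1]$ with $a_k\to0$, define
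\[
h_k=a_k\sum_{y\in E_k}\varsigma_y\chi_y,\qquad S_k(\mu)=\sum_{y\in E_k}\varsigma_y\big(1-e^{-w_k\mu(\chi_y)}\big),\qquad\Theta_k=\min\{1,S_k^+/b_k\},
\]
and
\begin{equation}\label{cascade}
g(x,\mu)=\sum_{k\ge1}\Theta_{k+1}(\mu)\,h_k(x).
\end{equation}
The series converges uniformly, so $g$ is continuous and $|g|\le1$. The statistic $S_k$ will detect whether $h_k$ has been acting. In this way level $k+1$ switches level $k$ on or off.

For $j\in\{0,1\}$ let $g^{N,j}$ be obtained from \eqref{cascade} by replacing $\Theta_{N+1}$ with the constant $j$. Let $X^{N,j}$ be a solution for $g^{N,j}$ from a fixed initial measure. Its growth rate has the form
\begin{equation}\label{switches}
\gamma_s=\sum_k\zeta_k(s)h_k,\qquad 0\le\zeta_k\le1,
\end{equation}
with $\zeta_N=j$ and $\zeta_{k-1}(s)=\Theta_k(X_s)$ for $2\le k\le N$.

\begin{lemma}\label{l:cascade}
Suppose that there are a level $k$ and an interval $I$ such that
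\[
\frac1{|I|}\,\E\int_I|\Theta_{k+1}(X^{N,j}_t)-j|\,dt\le\frac14\qquad\text{for all }N>k\text{ and }j=0,1 .
\]
Then uniqueness fails for $g$.
\end{lemma}

\begin{proof}
We have $\|g^{N,j}-g\|_\infty\le a_N$. By Lemma \ref{l:exist}, both sequences have limit points that solve \eqref{MP} for $g$. The average of $\Theta_{k+1}$ over $I$ is a bounded continuous function of the path. Its mean is at most $1/4$ for one limit and at least $3/4$ for the other.
\end{proof}

From now on the constants $C$ do not depend on $k$, $N$ or the switches $\zeta$. We will measure the error at level $k$ by a number $p_k$, and show that $p_N=0$ and
\begin{equation}\label{recursion}
p_{k-1}\le C2^kp_k+e^{Ck^2-k^3},\qquad 2\le k\le N .
\end{equation}
Iterating gives $p_k\le\sum_{l>k}e^{C'l^2-l^3}$, which tends to $0$ as $k\to\infty$, uniformly in $N$.

We also need the functions
\[
G_k(z,\mu)=\sum_{y\in E_k}\big(1-e^{-z\mu(\chi_y)}\big),\qquad H_k(z,\mu)=\sum_{y\in E_k}z\mu(\chi_y)e^{-z\mu(\chi_y)} .
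\]
Since $e^{-x}-e^{-2x}\le xe^{-x}\le1-e^{-x}$, they satisfy
\begin{equation}\label{GH}
0\le G_k(2z,\mu)-G_k(z,\mu)\le H_k(z,\mu)\le G_k(z,\mu)\le z|\mu| .
\end{equation}

\subsection{The case $\liminf\phi(z)/\sqrt z=0$}

Choose an increasing sequence $w_k$ such that $\lambda_k=\max\{\phi(w_k),e^{k^3}\}$ satisfies $\lambda_k/\sqrt{w_k}\le e^{-k^3}$. Put $\lambda_0=0$, $a_k=1/k$, $n_k=\lceil w_k^2\rceil$ and $\pi_k=2^{-k-8}$.

Let $E=\{\partial\}\cup\bigcup_kE_k$ be the one-point compactification of the discrete set $\bigcup_kE_k$, and let $\chi_y=\mathbf 1_{\{y\}}$. Let $\pi$ be the probability measure which spreads mass $\pi_k$ uniformly over $E_k$ and puts the remaining mass on $\partial$. Set $F_l=E\setminus\bigcup_{k<l}E_k$. For functions which are constant on some $F_l$, define
\[
Af=\sum_{l\ge1}(\lambda_l-\lambda_{l-1})\mathbf 1_{F_l}\Big(\frac{\pi(f\mathbf 1_{F_l})}{\pi(F_l)}-f\Big).
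\]
The functions constant on $F_l$ form an invariant subspace, on which $A$ generates a finite Markov chain. The union of these subspaces is dense, so the closure of $A$ generates a conservative Feller semigroup. For $y\in E_k$,
\[
\mu(A\chi_y)=\frac{\iota_k(\mu)}{2n_k}-\lambda_k\mu(\chi_y),\qquad \iota_k(\mu)=\pi_k\sum_{l\le k}(\lambda_l-\lambda_{l-1})\frac{\mu(F_l)}{\pi(F_l)} .
\]

Let $X$ start from $\delta_\partial$ and have any growth rate of the form \eqref{switches}. Put
\[
\tau_l=\inf\{s:|X_s|\ge2\text{ or }X_s(F_l)\le1/2\},\qquad\tau=\inf_l\tau_l .
\]
Since $\pi(F_l)\ge1/2$, we have $\iota_k(\mu)\le4\lambda_k\pi_k$ whenever $|\mu|\le2$. Also $\iota_k(X_s)\ge\lambda_k\pi_k/2$ for $s<\tau$.

\begin{lemma}\label{l:tau}
For $T\le1$, $\PP(\tau<T)\le C\sqrt T$.
\end{lemma}

\begin{proof}
The times $\tau_l$ decrease, so it suffices to bound $\PP(\tau_l\le T)$ uniformly in $l$. Let $m_k(s)=X_s(E_k)$. By Lemma \ref{l:mart}(b) and $\lambda_k\ge2$, the drift of $1-e^{-m_k}$ before $\tau_l$ is at most $\lambda_ke^{-m_k}(4\pi_k-m_k/2)$. As $m_k(0)=0$, taking expectations gives $\E\int_0^{T\wedge\tau_l}m_k\,ds\le C\pi_kT$. The martingale part $M_k$ of $1-e^{-m_k}$ therefore satisfies $\E M_k^*\le C\sqrt{\pi_kT}$, where $M_k^*=\sup_{s\le T\wedge\tau_l}|M_k(s)|$.

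The drift is negative while $m_k>8\pi_k$. Considering the last time before $s$ at which $m_k$ or its left limit is at most $8\pi_k$, we get
\[
1-e^{-m_k(s)}\le8\pi_k+2M_k^*,\qquad s\le T\wedge\tau_l .
\]
Outside an event of probability $C\sqrt T$, the sum over $k$ of the right side is at most $1/16$, and then $\sum_km_k(s)\le1/8$. The process $e^{-|X_s|}$ has bounded drift and bounded bracket density, so $\sup_{s\le T}||X_s|-1|\le1/4$ outside an event of probability $CT$. Off these two events, $|X_s|\le5/4$ and $X_s(F_l)\ge5/8$ for all $s\le T\wedge\tau_l$. This forces $\tau_l>T$.
\end{proof}

\begin{lemma}\label{l:detect}
Let $b_k=c_0a_kw_k\pi_k/\lambda_k$, where $c_0=e^{-5}(1-e^{-5})/10$. For $T\le1$ and $j=0,1$,
\[
\E\int_0^{T\wedge\tau}|\Theta_k(X_t)-j|\,dt\le C2^k\,\E\int_0^{T\wedge\tau}|\zeta_k(s)-j|\,ds+e^{Ck^2-k^3}.
\]
\end{lemma}

\begin{proof}
We drop the index $k$. In a formula at time $t$, $O(\varepsilon)$ denotes a random variable $\xi$ with $\E[|\xi|;t<\tau]\le C\varepsilon$. For $z\le2w$ let $u_z$ solve $u'=-\lambda u-\psi(u)$, $u(0)=z$. As $\psi'\le4\lambda$ on $[0,2w]$, we have for $0\le z'\le z$
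\[
u_z(r)\le ze^{-\lambda r},\qquad u_z(r)-u_{z'}(r)\ge(z-z')e^{-5\lambda r},\qquad\int_0^\infty\psi(u_z(r))\,dr\le z .
\]
Write $u=u_z(t-s)$ and $m_y=X_s(\chi_y)$. By Lemma \ref{l:mart}(b), the process $s\mapsto1-e^{-um_y}$ has drift
\[
\Big(\frac{u\,\iota(X_s)}{2n}+a\,\zeta(s)\varsigma_y\,um_y\Big)e^{-um_y}.
\]
The martingale parts are orthogonal. Their sum, with or without signs and stopped at $\tau$, has second moment at most $4z$. In the first term of the drift we replace $e^{-um_y}$ by $1$. Before $\tau$, the total error is at most $\int_0^t4\lambda\pi u^2n^{-1}ds\le1$. Summing over $y$, we obtain
\begin{align}
S(X_t)&=a\int_0^t\zeta(s)H(u_w(t-s),X_s)\,ds+O(\sqrt w),\label{S1}\\
G(z,X_t)&=\int_0^tu_z(t-s)\,\iota(X_s)\,ds+O(\sqrt w+w/\lambda).\label{G1}
\end{align}
Note that $\sqrt w/b\le Ck2^ke^{-k^3}$.

For $j=0$, use $\Theta\le|S|/b$ and $H(u_w(t-s),X_s)\le2we^{-\lambda(t-s)}$, and integrate \eqref{S1} over $t<T\wedge\tau$. The claim follows because $aw/(\lambda b)=C2^k$.

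For $j=1$, \eqref{GH} and \eqref{G1} show that
\[
H(z,X_s)\ge c_0w\pi-O(\sqrt w+w/\lambda),\qquad we^{-5}\le z\le w,\quad s\ge1/\lambda .
\]
If $t\ge2/\lambda$, keep only $s\in[t-1/\lambda,t]$ in \eqref{S1}. There $u_w(t-s)\ge we^{-5}$, so
\[
1-\Theta(X_t)\le\Big(1-\frac{S(X_t)}b\Big)^+\le\lambda\int_{t-1/\lambda}^t(1-\zeta(s))\,ds+O\Big(\frac{\sqrt w}b+\frac1{\pi\lambda}\Big).
\]
Integrate over $2/\lambda\le t<T\wedge\tau$, bound the contribution of the earlier times by $2/\lambda$, and use $\lambda\ge e^{k^3}$.
\end{proof}

Fix $T$ with $\PP(\tau<T)\le1/8$ for all choices of the switches. For $X^{N,j}$ put $p_k=\E\int_0^{T\wedge\tau}|\zeta_k-j|\,ds$. Lemma \ref{l:detect} gives \eqref{recursion}, so for a large fixed $k$ we have $p_k\le T/8$ for all $N>k$. Lemma \ref{l:cascade} with $I=[0,T]$ proves (a), with a continuous interaction.

For (b), take $h=\sum_kh_k$, so that all switches equal $1$. By Lemma \ref{l:detect}, $\Theta_k(X_t)\to1$ for almost every $(t,\omega)$ with $t<T\wedge\tau$. Now consider the free process, and pair each positive index of $E_k$ with a negative one. The law of $X_t^0$ is invariant under exchanging the two members of any one pair. So the contributions of different pairs to $S_k$ are orthogonal, and
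\[
\E S_k(X^0_t)^2\le\E G_k(w_k,X_t^0)\le w_k .
\]
Since $\sum_kw_k/b_k^2<\infty$, we have $\Theta_k(X_t^0)\to0$ almost surely. This proves (b).

\subsection{The case $\liminf\phi(z)/\sqrt z>0$}

Here no single scale carries enough information, and we use all of them together. Let $E=\{-1,1\}^{\mathbb N}$, and let the coordinates flip independently at rate one. For $j=0,1$, let $X^j$ be the superprocess with growth rate $-j$, started from a unit point mass. We will show that $j$ can be read off from $X^j_t$.

For $z\in(0,\infty]$ let $v_z^j$ solve $v'=-\psi(v)-jv$, $v(0)=z$. Grey's condition holds in the present case, so $v^j_\infty(r)$ is finite for $r>0$. By comparison,
\begin{equation}\label{compare}
e^{-r}v_z^0(r)\le v_z^1(r)\le v_z^0(r).
\end{equation}
Set $L=32$ and
\[
\Phi(u)=\phi(u)-\phi(u/L),\qquad\Delta_z(r)=\Phi(v_z^0(r))-\Phi(v_z^1(r)),\qquad J(z,r_0)=\int_0^{r_0}\frac{\Delta_z(r)^2v^0_z(r)}{\phi(v^0_z(r))}\,dr .
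\]

\begin{lemma}\label{l:info}
For every $r_0>0$, $J(z,r_0)\to\infty$ as $z\to\infty$.
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to show that $J(\infty,r_0)=\infty$. Write $v=v^0_\infty(r)$, $\tilde v=v^1_\infty(r)$ and $\eta=\log(v/\tilde v)\le r$. We only consider $r\le1/3$ so small that $\phi(v)\ge1$. Subtracting the two expressions for $r$ as an integral gives
\[
\int_{\tilde v}^v\frac{du}{u(\phi(u)+1)}=\int_v^\infty\frac{du}{u\phi(u)(\phi(u)+1)} .
\]
By concavity of $\phi$, the left side is at most $e\eta/\phi(v)$. The part of the right side over $[v,2v]$ is at least $(\log2)/(6\phi(v)^2)$. So $\eta\ge c/\phi(v)$, where $c$ denotes a positive constant which may change.

Let $\Xi(u)=u\phi'(u)$. Then $\Xi(u)/u$ is nonincreasing, and $u\Xi(u)=u\psi'(u)-\psi(u)$ is nondecreasing. As $e^{2\eta}\le2$,
\[
\Delta_\infty(r)=\int_{\tilde v}^v\big(\Xi(u)-\Xi(u/L)\big)\frac{du}u\ge\eta e^{-\eta}\big(\Xi(v)-2\Xi(v/L)\big).
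\]
Changing variables from $r$ to $v$, it remains to prove that
\begin{equation}\label{diverge}
\int^\infty\frac{\big[(\Xi(v)-2\Xi(v/L))^+\big]^2}{\phi(v)^4}\,dv=\infty .
\end{equation}

Put $x_n=\phi(L^n)$ and $i_n=L^n/x_n^2$. The sequence $i_n$ is bounded by the assumption of this subsection, and $\sum i_n=\infty$ because \eqref{C} fails. Call $n$ good if $x_{n+1}\ge4x_n$. If $n$ is not good, then $i_{n+1}>2i_n$. So every run of indices that are not good is finite, and its total is at most the value of $i$ at the good index which follows it. Hence $\sum_{n\text{ good}}i_n=\infty$. For good $n$,
\[
\int_{L^n}^{L^{n+1}}\big(\Xi(v)-2\Xi(v/L)\big)\frac{dv}v\ge x_{n+1}-3x_n\ge\frac{x_{n+1}}4 .
\]
By the Cauchy--Schwarz inequality, the interval $[L^n,L^{n+1}]$ contributes at least $cL^n/x_{n+1}^2\ge cL^{-2}i_n$ to \eqref{diverge}. This proves the lemma.
\end{proof}

For $n\ge3$, choose $z_n\ge n$ so large that $J_n=J(z_n,1/n)\ge n$ and $v^0_{z_n}(1/n)\ge\frac12v_\infty^0(1/n)$. We abbreviate $v^j=v^j_{z_n}$ and $\Delta=\Delta_{z_n}$.

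Fix $t>0$ and $n>2/t$. Consider the particle system with branching rates $q_k(w_s)$, where now $w_s=v^j(t-s)$, and with no deaths. Start it from a Poisson number of particles, with mean $w_0$, at the initial point. The calculation leading to \eqref{intertwine} now gives $\partial_su+Au=\psi(u)+ju$. So at time $t-r$ the system is distributed as a Poisson sample of $X^j_{t-r}$ with intensity factor $v^j(r)$. In particular, its final state is distributed as a sample $Z$ with conditional law $\Lambda_{z_n}(X^j_t,\cdot)$.

If the lines of descent of two particles $x,y$ separated at time $t-r$, then $m^{-1}\sum_{i\le m}x_iy_i\to e^{-4r}$ almost surely. As there are no deaths, the whole genealogy during $[t-1/n,t]$ is a Borel function of $Z$, and this function does not depend on $t$ or $j$. Let $N(r)$ be the number of particles at time $t-r$. Record each branching into $k$ particles at time $t-r$ as a point $(r,k)$.

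Let $a=1-1/L$ and $f(k)=L(a-a^k)\in[0,L]$. By \eqref{gen}, $\sum_kq_k(w)f(k)=\Phi(w)$, and hence $\sum_kq_k(w)f(k)^2\le L\phi(w)$. With $\vartheta=\Delta/\phi(v^0)$, define the statistic
\[
\Sigma_n(Z)=\sum_{(r,k):\,r\le1/n}\vartheta(r)f(k)-\int_0^{1/n}\vartheta(r)N(r)\frac{\Phi(v^0(r))+\Phi(v^1(r))}2\,dr .
\]
Compensating the branching events and using $\E N(r)\le v^0(r)$, we get
\begin{equation}\label{Sigma}
\Sigma_n=M+\frac{(-1)^j}2\int_0^{1/n}\vartheta\Delta N\,dr,\qquad\E M^2\le LJ_n .
\end{equation}

We next bound $N$ from below on the event $Z\ne0$, on which $N(r)>0$ for all $r$. Let $\varepsilon=n^{-1/4}$, $r\le1/n$ and $y=v^j(r)(1-e^{-1/(\varepsilon v^0(r))})$. By the Poisson description,
\begin{align*}
\PP\big(0<N(r)\le\varepsilon v^0(r)\big)&\le e\,\E\big[e^{-N(r)/(\varepsilon v^0(r))};N(r)>0\big]\\
&\le e\big(e^{-v_y^j(t-r)}-e^{-v^j_\infty(t-r)}\big)\le e\big(v^j_\infty(t/2)-v^j_y(t/2)\big).
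\end{align*}
The last step uses that the difference of two solutions decreases in time. By \eqref{compare}, $y\ge\min\{v^0(1/n),1/\varepsilon\}/(2e)\to\infty$. So the bound tends to $0$, uniformly in $r\le1/n$. Markov's inequality for the probability measure $J_n^{-1}\vartheta\Delta v^0\,dr$ now shows that
\[
\PP\Big(Z\ne0,\ \int_0^{1/n}\vartheta\Delta N\,dr<\frac{\varepsilon J_n}2\Big)\to0 .
\]
Also $\PP(|M|\ge\varepsilon J_n/4)\le16L/\sqrt n$, and $\PP(Z=0,X_t^j\ne0)\to0$. By \eqref{Sigma}, the Borel functions $\varphi_n(\mu)=\Lambda_{z_n}(\mu,\{\Sigma_n\le0\})$ therefore satisfy
\[
\E\big[|\varphi_n(X^j_t)-j|;X_t^j\ne0\big]\to0,\qquad t>0,\ j=0,1 .
\]
Pass to a subsequence along which this convergence holds for almost every $(t,\omega)$, for both values of $j$. Along it, set $g(x,\mu)=-\limsup_n\varphi_n(\mu)$. Then $g(\cdot,X_t^j)=-j$ for almost every $(t,\omega)$ with $X_t^j\ne0$. Hence $X^0$ and $X^1$ both solve \eqref{MP} for $g$, although $\E|X^j_t|=e^{-jt}$. This proves (a). For almost every $t$ their laws are singular on $\M\setminus\{0\}$, so (b) holds with $h=-1$. \qed

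\section{Proof of Theorem \ref{t:three}}\label{s:three}

The hypothesis implies that $\phi$ is unbounded. By Lemma \ref{l:exist} and the localization in Section \ref{ss:local}, it suffices to prove uniqueness for the interaction $g_R$ of \eqref{cutoff}.

Let $K>0$ bound $|g|$ for $|\mu|\le2R+2$, and take an estimator of $g$ for this range of masses. Truncate it to $[-K,K]$, multiply it by $\ell_R(|Z|/w)$, and call the result $\tilde g$. Then
\begin{equation}\label{global}
\int\mu(dx)\int\Lambda_w(\mu,dZ)\big(g_R(x,\mu)-\tilde g(w,x,Z)\big)^2\le C\big(e(w)+1/w\big)\qquad\text{for all }\mu\in\M .
\end{equation}
Indeed, for $|\mu|\le2R+2$ this holds because $\ell_R$ is Lipschitz and $|Z|/w$ has variance $|\mu|/w$. For larger masses, the left side is at most $K^2|\mu|\,\PP(|Z|/w\le|\mu|/2)\le4K^2/w$.

We use the notation of Section \ref{ss:particles}. For $x\in Z$, let $\kappa_s(x,Z)$ be the mean of $\tilde g(w_s/2,x,Z')$, where $Z'$ is obtained by keeping each point of $Z-\delta_x$ independently with probability $1/2$. Let $|F|\le1$ and $U_s=Q^\kappa_{s,t}F$. For two solutions with the same initial law and $\E|X_0|<\infty$, \eqref{transfer} and \eqref{mecke} give
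\[
(\rho^1_t-\rho^2_t)(F)=\int_0^t(\nu_s^1-\nu_s^2)(\Gamma_s)\,ds,\qquad
\Gamma_s(\mu)=w_s\,\E\int\mu(dx)\,\xi(x)\,D_x^+U_s(Z'+Z'').
\]
Here $Z'$ and $Z''$ are independent with law $\Lambda_{w_s/2}(\mu,\cdot)$, and $\xi(x)=g_R(x,\mu)-\tilde g(w_s/2,x,Z')$.

The estimation error $\xi$ does not depend on $Z''$. Applying \eqref{mecke} to $Z''$ with $Z'$ fixed, we find
\[
\Gamma_s(\mu)=2\,\E\Big[U_s(Z'+Z'')\Big(Z''(\xi)-\frac{w_s}2\mu(\xi)\Big)\Big].
\]
Given $Z'$, the second factor is centred and has variance $\frac{w_s}2\mu(\xi^2)$. So \eqref{global} yields
\[
|\Gamma_s(\mu)|\le k(w_s),\qquad k(z)=C\sqrt{1+(z/2)\,e(z/2)} .
\]
Since $\phi$ is nondecreasing, $\int^\infty k(z)(z\phi(z))^{-1}dz<\infty$. By \eqref{change} we can choose $w_*$, and then $T$, such that $\int_0^tk(w_s)ds\le1/2$ for all $t\le T$ and $\lambda>w_*$.

Take $F(Z)=f(Z/\lambda)$ with $f$ continuous and $|f|\le1$, and let $\lambda\to\infty$. In total variation norm we obtain
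\[
\sup_{t\le T}\|\nu_t^1-\nu_t^2\|\le\tfrac12\sup_{t\le T}\|\nu^1_t-\nu^2_t\| .
\]
So the one-dimensional distributions agree on $[0,T]$, and we conclude as in Proposition \ref{p:unique}. \qed

\section{Proof of Theorem \ref{t:four}}\label{s:four}

Parts (a) and (b) follow from Theorems \ref{t:one} and \ref{t:three}. For (c) we use the cascade of Section \ref{ss:cascade}, with cells so large that the motion is negligible.

Let $\beta=\alpha-1<1/2$. Choose $\delta>0$ with $\theta<1-2\beta-2\delta$, put $L=\max\{1/\beta,1/\delta\}$, and set
\[
w_k=e^{Lk^3},\quad t_k=w_k^{-\beta},\quad a_k=w_k^{\beta-1/2+\delta},\quad n_k=\lceil2^{-k}w_k\rceil,\quad b_k=c_0a_kn_kt_{k+1}.
\]
The constant $c_0=c_0(\beta)$ is fixed in \eqref{Hlower} below. These choices give
\begin{equation}\label{params}
t_{k+1}\le t_k/2,\qquad t_k\le e^{-k^3},\qquad\sqrt{w_k}/b_k\le e^{Ck^2-k^3},\qquad a_{k-1}^2\le Cw_k^{-\theta}.
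\end{equation}

Take $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1=\chi(0)$. For $y\in E_k$ let $\chi_y=\chi((\cdot-x_y)/R_k)$, where $R_k$ is so large that $\|A\chi_y\|_\infty+\|A\chi_y^2\|_\infty\le w_k^{-4}$. Choose the centres $x_y$ so that all the supports are disjoint. The initial measure is
\[
\mu_0=\sum_k\sum_{y\in E_k}w_k^{-1}\delta_{x_y},\qquad|\mu_0|\le4 .
\]

\paragraph{The basic expansion.}
Let $X$ have a growth rate of the form \eqref{switches}. Fix $k$ and drop it from $w,a,b,n,\zeta,S,G,H$. All times are at most $1$, and $O(\varepsilon)$ now denotes a random variable with $L^1$ norm at most $C\varepsilon$. Since $\mu_0(\chi_y-\chi_y^2)=0$, Lemma \ref{l:mart}(c) gives $\E X_s(\chi_y-\chi_y^2)\le Cw^{-4}$.

For $z\in[w/e,2w]$ let $u_z(r)=(z^{-\beta}+\beta r)^{-1/\beta}$. This function solves $u'=-u^\alpha$, and $u_z(r)\ge1/e$ for $r\le1$. Write $u=u_z(t-s)$ and $m_y=X_s(\chi_y)$. By Lemma \ref{l:mart}(b) and $0\le\chi_y-\chi_y^\alpha\le\chi_y-\chi_y^2$, the drift of $1-e^{-um_y}$ is
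\[
a\,\zeta(s)\varsigma_y\,um_ye^{-um_y}+O(w^{-2}).
\]
There are at most $2w$ indices $y$. Summing over them and using \eqref{GH} and Gronwall's lemma gives $\E G(u_z(t-s),X_s)\le Cu_z(t)$. The sum of the martingale parts, with or without signs, thus has second moment at most
\[
2\int_0^tu_z(t-s)^\beta\,\E G(u_z(t-s),X_s)\,ds\le Cu_z(t)\log\frac z{u_z(t)}\le Cw .
\]
With $\varepsilon(t)=w^{-1}+\big(u_w(t)\log(w/u_w(t))\big)^{1/2}$, we conclude that
\begin{align}
S(X_t)&=a\int_0^t\zeta(s)H(u_w(t-s),X_s)\,ds+O(\varepsilon(t)),\label{S2}\\
G(z,X_t)&=2n\big(1-e^{-u_z(t)/w}\big)+O(\sqrt w+wt).\label{G2}
\end{align}
Since $u_w(t)=w(1+\beta t/t_k)^{-1/\beta}$ and $\beta<1/2$, we have
\[
\int_0^1\varepsilon(t)\,dt\le C\sqrt w\,t_k,\qquad\int_0^\infty u_w(r)\,dr\le Cwt_k .
\]
Let $I_k=[t_{k+1}/2,t_{k+1}]$.

\paragraph{The switches stay off.}
Let $X=X^{N,0}$ and $\tau=\inf\{s:|X_s|>100\}$. By Lemma \ref{l:mart}(a), $\PP(\tau\le1)\le1/8$. Put $p_k=t_{k+1}^{-1}\E\int_0^{1\wedge\tau}\zeta_k\,ds$. Before $\tau$ we have $H(z,X_s)\le100z$, so \eqref{S2} gives
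\[
p_{k-1}\le\frac1{bt_k}\,\E\int_0^{1\wedge\tau}|S(X_t)|\,dt\le C\,\frac{awt_{k+1}p_k+\sqrt w}{b}.
\]
By \eqref{params}, this is \eqref{recursion}. The average of $\zeta_k$ over $I_k$ has mean at most $2p_k+1/8$.

\paragraph{The switches stay on.}
Let $X=X^{N,1}$ and $p_k=|I_k|^{-1}\E\int_{I_k}(1-\zeta_k)\,ds$. For $s\le t_k$ and $z\in[w/e,w]$, scaling shows that $(u_{2z}(s)-u_z(s))/w$ is bounded below by a positive constant depending only on $\beta$. By \eqref{GH} and \eqref{G2}, there is $c_0=c_0(\beta)>0$ such that
\begin{equation}\label{Hlower}
H(z,X_s)\ge2c_0n-O(\sqrt w+wt_k).
\end{equation}
For $t\in I_{k-1}$, keep only $s\in I_k$ in \eqref{S2}. Then $u_w(t-s)\in[w/e,w]$, and we get
\[
1-\Theta_k(X_t)\le\frac1{|I_k|}\int_{I_k}(1-\zeta(s))\,ds+O\big(\sqrt w/b+2^kt_k\big).
\]
Averaging over $t\in I_{k-1}$ gives \eqref{recursion} again. So Lemma \ref{l:cascade} applies with $I=I_k$ for a large $k$, and uniqueness fails for the interaction \eqref{cascade}.

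\paragraph{Regularity of the interaction.}
On the support of $h_{k-1}$ we have $g=\Theta_kh_{k-1}$. By \eqref{params}, $b_k\ge c\sqrt{w_k}$ for some $c>0$. The function $S_k$ is $w_k$-Lipschitz for the total variation norm. Hence, on this support,
\[
|g(x,\mu)-g(x,\nu)|\le a_{k-1}\min\{1,C\sqrt{w_k}\,\|\mu-\nu\|\}\le C\|\mu-\nu\|^\theta .
\]
It remains to estimate $g$ there from a sample $Z$ with law $\Lambda_w(\mu,\cdot)$, where $|\mu|\le R$. If $w<w_k$, use the estimator $0$. Its squared error is at most $a_{k-1}^2\le Cw^{-\theta}$.

If $w\ge w_k$, replace each $e^{-w_k\mu(\chi_y)}$ in $S_k$ by $\prod_{x\in Z}(1-w_k\chi_y(x)/w)$. These products are independent and unbiased, with variances at most $w_k^2\mu(\chi_y)/w$. The resulting estimator of $g(x,\mu)$ has mean square error at most
\[
a_{k-1}^2\,\frac{Rw_k^2}{b_k^2\,w}\le CR\,\frac{w_k^{1-\theta}}w\le CR\,w^{-\theta}.
\]
So $g$ is estimable with error $w^{-\theta}$, and the proof is complete. \qed

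\begin{thebibliography}{99}\small
\bibitem{BFF} J. Berestycki, M. C. Fittipaldi and J. Fontbona, Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem{BSW} G. Berzunza, A. Sturm and A. Winter, Trait-dependent branching particle systems with competition and multiple offspring, arXiv:1808.09345.
\bibitem{BP} B. Bolker and S. W. Pacala, Using moment equations to understand stochastically driven spatial pattern formation in ecological systems, \emph{Theor. Popul. Biol.} 52 (1997).
\bibitem{CFM} N. Champagnat, R. Ferri\`ere and S. M\'el\'eard, From individual stochastic processes to macroscopic models in adaptive evolution, \emph{Stoch. Models} 24 (2008).
\bibitem{Daw} D. A. Dawson, Geostochastic calculus, \emph{Canad. J. Statist.} 6 (1978).
\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque 281 (2002).
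\bibitem{Eth} A. M. Etheridge, Survival and extinction in a locally regulated population, \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{EW} A. M. Etheridge and D. R. E. Williams, A decomposition of the $(1+\beta)$-superprocess conditioned on survival, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{EO} S. N. Evans and N. O'Connell, Weighted occupation time for branching particle systems and a representation for the supercritical superprocess, \emph{Canad. Math. Bull.} 37 (1994).
\bibitem{EP} S. N. Evans and E. A. Perkins, Measure-valued branching diffusions with singular interactions, \emph{Canad. J. Math.} 46 (1994).
\bibitem{FS} K. Fleischmann and J. M. Swart, Trimmed trees and embedded particle systems, \emph{Ann. Probab.} 32 (2004).
\bibitem{FH} C. Foucart and O. H\'enard, Decompositions of CSBPs via Poissonian intertwining, arXiv:2503.12103.
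\bibitem{FM} N. Fournier and S. M\'el\'eard, A microscopic probabilistic description of a locally regulated population and macroscopic approximations, \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{Gy} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions of processes having an It\^o differential, \emph{Probab. Theory Related Fields} 71 (1986).
\bibitem{HKN} M. Hairer, S. Kusuoka and H. Nagoji, Singularity of solutions to singular SPDEs, arXiv:2409.10037.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Ku} T. G. Kurtz, Martingale problems for conditional distributions of Markov processes, \emph{Electron. J. Probab.} 3 (1998).
\bibitem{La} D. Lacker, On a strong form of propagation of chaos for McKean--Vlasov equations, \emph{Electron. Commun. Probab.} 23 (2018).
\bibitem{Lam} A. Lambert, The branching process with logistic growth, \emph{Ann. Appl. Probab.} 15 (2005).
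\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, Springer, 2011.
\bibitem{MRS} J. C. Mattingly, M. Romito and L. Su, The Gaussian structure of the singular stochastic Burgers equation, arXiv:2104.07492.
\bibitem{MS} J. C. Mattingly and T. M. Suidan, The small scales of the stochastic Navier--Stokes equations under rough forcing, \emph{J. Stat. Phys.} 118 (2005).
\bibitem{MP} L. Mytnik and E. Perkins, Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion, \emph{Ann. Probab.} 31 (2003).
\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974).
\bibitem{Ts} B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, \emph{Theory Probab. Appl.} 20 (1975).
\end{thebibliography}
\end{document}
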